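\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\cohproj}{\operatorname{cohproj}}
\newcommand{\PP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rems}{Remarks}
\newtheorem*{exs}{Examples}

\title{Coherence of generic $\Z$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $\Z$-algebra with $n$ generators and $r$ generic relations of degree $d$
in each position is coherent whenever $r$ divides $n^d$ and $r\le(\lfloor n/2\rfloor-1)^d$.
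In particular, random $\Z$-algebras with $n^s$ relations are coherent at every density $s/d<1$,
once $n$ is large in terms of the density, and their noncommutative projective schemes have
homological dimension at most one. For graded algebras with fewer relations than generators
we prove generic coherence and give an explicit Zariski open condition that implies coherence.
\end{abstract}

\maketitle

\centerline{\sc Introduction}

\bigskip

The main result of this paper says that a $\Z$-algebra with generic relations is coherent, for a
range of numerical data in which the number of relations may be exponentially large in their
degree. Polishchuk showed in \cite{Po1} that an abelian category with an ample sequence is
equivalent to the category $\cohproj A$ of coherent modules over a coherent $\Z$-algebra $A$,
taken modulo finite-dimensional modules. This removed the Noetherian hypothesis from the
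noncommutative projective geometry of Artin and Zhang \cite{AZ}, and it left open how large the
resulting theory is. In the same paper Polishchuk asked for new techniques for checking coherence,
and expressed the belief that many natural constructions give coherent algebras.

The simplest construction is to take generators and impose generic relations on them.
To our knowledge, the existing coherence theorems do not reach it in general.
They use some special feature of the algebra: a well-behaved Gr\"obner basis
\cite{Pi1}, a decomposition as an amalgam \cite{Ab}, a Noetherian quotient by an ideal which is
free as a module (\cite{Po1}, Prop.~3.3, and \cite{Pi2}), or a geometric origin \cite{Po2}.
Regularity is not enough, by the examples of G\'elinas \cite{Ge}. Nor does coherence pass from a
special algebra to its deformations. The algebra $k\langle x,y,z\rangle/(yz,\,xz-qzx)$ is monomial,
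hence coherent, for $q=0$. For every $q\ne0$ it is a twist of the algebra in Example 2 of
\cite{Po1}, sec.~3, which is not left coherent.

The analogy with groups suggests that the answer should depend on the sign of the Euler
characteristic $1-n+r$, where $n$ and $r$ count generators and relations. Kielak, Kropholler and
Wilkes \cite{KKW} proved that random groups with $r\le n-2$ are coherent and that random groups with
$n=2\le r$ are not. They conjectured that the dividing line is always $r<n$.
We show that generic graded algebras with $r<n$ are indeed coherent (Theorem \ref{gradedthm}).
Our main point is that for $\Z$-algebras coherence persists far beyond this line.

Namely, consider a $\Z$-algebra $A=\oplus_{i\le j}A_{ij}$ with $n\ge4$ generators in each $A_{i,i+1}$
and $r$ relations in each $A_{i,i+d}$. Suppose that all the coefficients of all the relations are
algebraically independent. This holds almost surely if they are independent Gaussian random variables.
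We prove that {\it if $r$ divides $n^d$ and $r\le(\lfloor n/2\rfloor-1)^d$, then $A$ is left and right
coherent and the category $\cohproj A$ is hereditary} (Corollary \ref{densitycor}).
The case $r=n^s$ is an analogue of Gromov's density model \cite{Gr}, with density $\delta=s/d$.
The result covers all densities $\delta\le1/2$ when $n\ge8$, and any given $\delta<1$ when $n$ is large.
It follows from Theorem \ref{mainthm}, which allows relations of several degrees and numerical data
depending on $i$. Genericity is essential here. If $r\ge n$, then setting one coefficient in
each relation equal to zero destroys coherence, although it does not change the Hilbert function
(Proposition \ref{noncohprop}).

The proof compares two estimates for the number of new second syzygies of a finitely presented module
in degree $j$. Degeneration to a monomial algebra shows that this number is $o(b^j)$ for a certain $b$.
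On the other hand, a presentation involves only finitely many scalars, so it is unrelated to all
but finitely many of the relations of $A$. The symmetry of the remaining relations forces the number of
syzygies to be divisible by an integer growing at least as fast as $b^j$. Hence it is eventually zero.

The first estimate is a weighted linear version of Wise's nonpositive immersions \cite{W}.
Our way of proving it is related to Prop.~3.3 of \cite{Po1} and to the use of modules of flat dimension
one by Jaikin-Zapirain and Linton \cite{JL}. Degeneration to monomials without overlaps goes back
to Anick \cite{An}. The second estimate is modelled on the regularity lemma of Ivanyos, Qiao and
Subrahmanyam for blow-ups of matrix spaces (\cite{IQS}, see also \cite{DM}), which we apply in an
unbounded number of positions at once.

We do not settle the problem of generic coherence completely. The divisibility hypothesis is a real
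restriction on $r$, and we do not know whether it can be dropped. For $r\ge n$ the proof also needs the
relations in different positions to be independent. So it does not decide whether a generic
{\it graded} algebra over a field with $r\ge n$ is coherent.

{\it Conventions}. We work over a field $k$ of any characteristic, with prime field $k_0$.
Our $\Z$-algebras have $A_{ii}=k$ and products $A_{ij}\ot A_{jl}\to A_{il}$. A right module
$M=\oplus M_i$ has an action $M_i\ot A_{ij}\to M_j$, and a left module $N=\oplus N_i$ has an action
$A_{ij}\ot N_j\to N_i$. This differs from \cite{Po1} by a relabelling of the indices.
Modules are right modules unless stated otherwise.

\section{Preliminaries on presentations and weights}

In this section we reduce coherence to a property of Hilbert functions and prove an inequality
for these functions.

\begin{defi}
A {\it type} is a collection of integers $n_i\ge1$ and $r_{ij}\ge0$, where $i,j\in\Z$, such that for
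some $d$ one has $r_{ij}=0$ unless $2\le j-i\le d$. Put
$$V_i=k^{n_i},\qquad V_{ij}=V_i\ot\dots\ot V_{j-1},\qquad R_{ij}=k^{r_{ij}}.$$
A {\it $\Z$-algebra of this type} is the quotient $A$ of the free $\Z$-algebra $\oplus_{i\le j}V_{ij}$
by the ideal generated by the images of given linear maps $\rho_{ij}:R_{ij}\to V_{ij}$.
It is {\it generic} if the matrix entries of all the $\rho_{ij}$ are algebraically independent over $k_0$.
\end{defi}

We regard the maps $\rho_{ij}$ as part of the data and call their entries the {\it coefficients} of $A$.
The {\it constant type} $(n,r,d)$ has $n_i=n$, $r_{i,i+d}=r$, and no other relations. A graded algebra
with finitely many generators of degree $1$ and finitely many relations of degrees $\ge2$ gives a
$\Z$-algebra whose coefficients are invariant under $i\mapsto i+1$. Modules over this $\Z$-algebra are
the same as graded modules over the graded algebra.

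Let $P_i=\oplus_jA_{ij}$, let $S_i$ be the one-dimensional quotient of $P_i$, and let $\PP$ be the class of
finite direct sums of the $P_i$. Finitely generated modules are the quotients of modules in $\PP$,
and finitely presented modules are the cokernels of maps in $\PP$. Each
$S_i=\coker(V_i\ot P_{i+1}\to P_i)$ is finitely presented. Hence $A$ is right coherent in the sense of
\cite{Po1} iff the kernel of every map in $\PP$ is finitely generated. In that case the finitely presented
modules form an abelian category $\coh A$, and $\cohproj A$ is its quotient by the Serre subcategory of
finite-dimensional modules (see \cite{Po1}, sec.~1).

For a module $M$ with finite-dimensional components and $j\in\Z$ consider the complex
\begin{equation}\label{complex}
\bigoplus_i M_i\ot R_{ij}\stackrel{\alpha_j}{\longrightarrow}M_{j-1}\ot V_{j-1}
\stackrel{\beta_j}{\longrightarrow}M_j .
\end{equation}
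Here $\beta_j$ is the action, and $\alpha_j$ is $\rho_{ij}$ followed by the action of $V_{i,j-1}$ on $M_i$.
Denote the homology of this complex, from left to right, by $H_2(M)_j$, $H_1(M)_j$, $H_0(M)_j$.
Its Euler characteristic
$$\chi_j(M)=\dim M_j-n_{j-1}\dim M_{j-1}+\sum_i r_{ij}\dim M_i$$
depends only on the Hilbert function of $M$. A short exact sequence of modules gives a long exact
sequence of the spaces $H_p$. If $M_j=0$ for $j\ll0$, then $M$ is generated by any lift of a basis of
$\oplus_jH_0(M)_j$. Such a module is therefore finitely generated iff $H_0(M)_j=0$ for $j\gg0$.

\begin{lem}\label{chilem}
(i) One has $H_1(P)=0$ for $P\in\PP$.

\noindent
(ii) If $M$ is finitely presented, then $H_0(M)_j=H_1(M)_j=0$ and $\chi_j(M)\ge0$ for $j\gg0$.

\noindent
(iii) If every finitely presented module $M$ has $\chi_j(M)=0$ for $j\gg0$, then $A$ is right coherent.
\end{lem}

\begin{proof}
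(i) Let $I$ be the ideal of relations. For $j>l$ we have
$$I_{lj}=I_{l,j-1}\ot V_{j-1}+\sum_{i\ge l}V_{li}\ot\rho_{ij}(R_{ij}).$$
This says that $\beta_j$ identifies $A_{lj}$ with $\coker\alpha_j$ for $M=P_l$. For $j\le l$ the middle
term of \eqref{complex} is zero.

(ii) Let $M=\coker(f:P'\to P)$ with $P,P'\in\PP$, and let $E$ be the image of $f$. By (i), $H_1(M)$
embeds into $H_0(E)$. Both $E$ and $M$ are finitely generated, so for $j\gg0$ we get
$H_0(M)_j=H_1(M)_j=0$ and $\chi_j(M)=\dim H_2(M)_j$.

(iii) In the same notation, the assumption gives $H_2(M)_j=0$ for $j\gg0$. By (i) the map
$H_2(M)\to H_1(E)$ is surjective. The exact sequence $H_1(E)\to H_0(\ker f)\to H_0(P')$ now shows that
$H_0(\ker f)_j=0$ for $j\gg0$.
\end{proof}

\begin{defi}
(i) A sequence $(w_j)_{j\in\Z}$ of positive real numbers is a {\it weight} for $A$ if
\begin{equation}\label{weightineq}
\sum_{j\le l}w_j\,\chi_j(M)\le\sum_{j\le l}w_j\dim H_0(M)_j
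\end{equation}
for every finitely generated module $M$ and every $l\in\Z$.

\noindent
(ii) A left module $N$ with finite-dimensional components is a {\it test module} if for every $i$ the map
$$\gamma_i:\bigoplus_jR_{ij}\ot N_j\to V_i\ot N_{i+1},$$
given by $\rho_{ij}$ followed by the action of $V_{i+1,j}$ on $N_j$, is injective.
\end{defi}

\begin{prop}\label{testprop}
Let $N$ be a test module. Then \eqref{weightineq} holds with $w_j=\dim N_j$ for every finitely generated
module $M$ and every $l$.
\end{prop}

\begin{proof}
The submodule $\oplus_{j\le l}N_j$ is again a test module, so we may assume that $N_j=0$ for $j>l$.
Then the spaces
$$C_2=\bigoplus_{i,j}M_i\ot R_{ij}\ot N_j,\quad
C_1=\bigoplus_jM_{j-1}\ot V_{j-1}\ot N_j,\quad C_0=\bigoplus_jM_j\ot N_j$$
are finite-dimensional. Define $\partial_1:C_1\to C_0$ by
$\partial_1(x\ot v\ot y)=xv\ot y-x\ot vy$. Define $\partial_2:C_2\to C_1$ as $\rho_{ij}$ followed by
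$$x\ot v_i\cdots v_{j-1}\ot y\mapsto
\sum_{p=i}^{j-1}xv_i\cdots v_{p-1}\ot v_p\ot v_{p+1}\cdots v_{j-1}y .$$
After applying $\partial_1$ this sum telescopes. Since the relations act by zero on $M$ and on $N$,
we get $\partial_1\partial_2=0$.

The map $\partial_2$ is injective. Indeed, let $0\ne c\in C_2$, and take the smallest $i$ for which the
component $c_i$ of $c$ in $M_i\ot(\oplus_jR_{ij}\ot N_j)$ is nonzero. The component of $\partial_2c$ in
$M_i\ot V_i\ot N_{i+1}$ is $(1\ot\gamma_i)(c_i)\ne0$.

The map $\partial_1$ is block triangular with respect to $j$, with diagonal blocks $\beta_j\ot1$. So its rank
is at least $\sum_j(\dim M_j-\dim H_0(M)_j)\dim N_j$. Therefore,
\begin{align*}
\sum_j\chi_j(M)\dim N_j&=\dim C_0-\dim C_1+\dim C_2\\
&\le\dim C_0-\rk\partial_1\le\sum_j\dim H_0(M)_j\dim N_j .\qedhere
\end{align*}
\end{proof}

Unlike coherence, the existence of a weight passes from a special algebra to a general one.

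\begin{lem}\label{speclem}
Let $O$ be a valuation ring with fraction field $k$ and residue field $\kappa$, containing all the
coefficients of $A$. Let $\bar A$ be the $\Z$-algebra over $\kappa$ defined by the reduced coefficients.
Then every weight for $\bar A$ is a weight for $A$.
\end{lem}

\begin{proof}
Let $M$ be finitely generated. Choose generators of $M$, exactly $\dim H_0(M)_j$ of them in degree $j$.
Let $L_j\subset M_j$ be the $O$-span of the products of these generators with monomials in the standard bases of
the $V_i$. It is a finitely generated torsion-free $O$-module spanning $M_j$, so it is free of rank $\dim M_j$.
Thus $\bar M=\oplus_jL_j\ot_O\kappa$ is a finitely generated $\bar A$-module with
$\chi_j(\bar M)=\chi_j(M)$ and $\dim H_0(\bar M)_j\le\dim H_0(M)_j$. Now apply \eqref{weightineq} to $\bar M$.
\end{proof}

A weight also controls the homological properties of $A$.

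\begin{prop}\label{structprop}
Assume that $A$ has a weight. Then

\noindent
(i) $H_2(P_i)=0$ and $\chi_j(P_i)=\delta_{ij}$ for all $i,j$.

\noindent
If in addition $A$ is right coherent, then

\noindent
(ii) every $M\in\coh A$ has a resolution of length $\le2$ by modules in $\PP$, and $\chi_j(M)=0$ for $j\gg0$;

\noindent
(iii) $\cohproj A$ is hereditary, i.e., $\Ext^2$ vanishes in this category;

\noindent
(iv) $K_0(\cohproj A)$ has generators $[P_i]$ and defining relations
$$[P_i]-n_i[P_{i+1}]+\sum_jr_{ij}[P_j]=0 .$$
\end{prop}

\begin{proof}
(i) We have $\chi_j(P_i)=\delta_{ij}+\dim H_2(P_i)_j$. So \eqref{weightineq} gives
$\sum_{j\le l}w_j\dim H_2(P_i)_j\le0$.

(ii) First note that a finitely generated module $L$ with $H_1(L)=0$ lies in $\PP$. Indeed, choose a surjection
$P\to L$ with $P\in\PP$ that is bijective on $H_0$. Its kernel has $H_0=0$, so it is zero.

Now let $M=\coker(f:P'\to P)$ and let $E$ be the image of $f$. Then $H_2(E)\subset H_2(P)=0$, and $H_2(E)$
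surjects onto $H_1(\ker f)$. Hence $\ker f\in\PP$. The assertion about $\chi_j$ follows from (i) by additivity.

(iii) By (ii) and Lemma \ref{chilem}(ii), there is $l$ such that $H_2(M)_j=0$ for $j>l$. The truncation
$M_{\ge l}$ is coherent. The space $H_2(M_{\ge l})$ is contained in $H_2(M)$ and lives in degrees $>l$,
so it is zero. The first syzygy module of $M_{\ge l}$ then has $H_1=0$ and lies in $\PP$. Thus $M_{\ge l}$ has
projective dimension $\le1$.

Up to isomorphism, every morphism in $\cohproj A$ comes from $\coh A$. Hence so does every exact sequence
$0\to M'\to X\to Y\to M\to0$. Truncation of such a sequence in $\coh A$ does not change its image in
$\cohproj A$, and after a sufficiently high truncation its Yoneda class is zero.

(iv) By (i) and (ii), $K_0(\coh A)$ is free on the classes $[P_j]$, and $[M]=\sum_j\chi_j(M)[P_j]$.
The group $K_0(\cohproj A)$ is its quotient by the classes $[S_i]$, which are the stated relations.
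\end{proof}

\section{Generic algebras and the coherence theorem}

We are going to bound the numbers $\chi_j(M)$ from above by constructing a weight, and from below by
proving that they are divisible by large integers.

Suppose that we are given integers $b_i\ge1$ such that
\begin{equation}\label{kraft}
\sum_j\frac{r_{ij}}{b_{i+1}\cdots b_{j-1}}\le n_i-b_i\quad\text{for all }i .
\end{equation}
For the constant type $(n,r,d)$ and $b_i=b$ this is the Golod--Shafarevich inequality $1-nt+rt^d\le0$ at $t=1/b$.
Split the standard basis of $V_i$ into sets $X_i$ and $Y_i$, where $|Y_i|=b_i$. For each $i$ and $j$ choose
$r_{ij}$ words in $X_iY_{i+1}\cdots Y_{j-1}$, in such a way that no chosen word is an initial segment of another.
This can be done for fixed $i$ by induction on $j$. Indeed, there are $(n_i-b_i)b_{i+1}\cdots b_{j-1}$ words in
total, and the earlier choices exclude $\sum_{p<j}r_{ip}b_p\cdots b_{j-1}$ of them. By \eqref{kraft} at least
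$r_{ij}$ words remain. We call the chosen words {\it standard monomials}.

We say that $A$ {\it degenerates to standard monomials} if the $k_0$-algebra generated by its coefficients has a
homomorphism to $k_0$ which turns the relations of $A$ into such a collection of words.
Clearly, a generic $\Z$-algebra has this property whenever \eqref{kraft} holds.

\begin{prop}\label{weightprop}
Assume that \eqref{kraft} holds and that $A$ degenerates to standard monomials. Then the sequence defined by
$w_0=1$ and $w_{j+1}=w_j/b_j$ is a weight for $A$.
\end{prop}

\begin{proof}
By Chevalley's extension theorem the given homomorphism extends to a place of $k$. By Lemma \ref{speclem} we may
therefore assume that the relations of $A$ are standard monomials.

Fix $l$. For $j\le l$ let $N_j$ be the span of the words in $Y_j\cdots Y_{l-1}$ (so $N_l=k$), and let $N_j=0$ for
$j>l$. Let the letters from $Y_i$ act by concatenation on the left, and the letters from $X_i$ by zero.
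Every relation begins with a letter from some $X_i$, so $N$ is a left $A$-module. The map $\gamma_i$ sends the
tensor product of a standard monomial and a word to their concatenation. These concatenations are distinct,
because no standard monomial is an initial segment of another. Hence $N$ is a test module.
Since $\dim N_j=w_j/w_l$ for $j\le l$, Proposition \ref{testprop} gives \eqref{weightineq} for this $l$.
\end{proof}

Next suppose that we are given integers $m_i\ge1$ such that
\begin{equation}\label{divis}
m_i\mid n_i\quad\text{and}\quad m_im_{i+1}\cdots m_{j-1}\mid r_{ij}\quad\text{for all }i<j .
\end{equation}

\begin{prop}\label{divprop}
Assume that \eqref{divis} holds and that $A$ is generic. Then for every finitely presented module $M$ there is
$j_0$ such that $m_{j_0}m_{j_0+1}\cdots m_{j-1}$ divides $\dim M_j$ for all $j\ge j_0$.
\end{prop}

\begin{proof}
We will write $\dim M_j$ as the rank of a module over a polynomial ring, and then use a finite group of
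symmetries of this module.

Write $M=\coker(\oplus_\nu P_{q_\nu}\to\oplus_\mu P_{p_\mu})$ and lift the entries of this map to elements
$z_{\mu\nu}\in V_{p_\mu q_\nu}$ (zero if $p_\mu>q_\nu$). Let $Z\subset k$ be the finite set of coordinates of these
elements. Let $C$ be the set of coefficients of $A$, and let $C_{<i}$ consist of the entries of the $\rho_{pq}$
with $p<i$.

Choose a transcendence basis $Z'\subset Z$ of $k_0(C,Z)$ over $k_0(C)$. Then $C\cup Z'$ is algebraically
independent over $k_0$. Since $Z$ is finite, there is $i_0$ such that all the elements of $Z$ are algebraic over
$k_0(C_{<i_0},Z')$. We may take $i_0$ larger than all $p_\mu$ and $q_\nu$. It follows that $C\setminus C_{<i_0}$ is
algebraically independent over the field
$$F=k_0(C_{<i_0},Z).$$
Put $j_0=i_0+d$. Neither the $z_{\mu\nu}$ nor the relations $\rho_{pq}$ with $p<i_0$ involve any space $V_e$
with $e\ge j_0$.

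Fix $j>j_0$. Let $S\subset k$ be the polynomial ring over $F$ generated by the entries of the $\rho_{pq}$ with
$p\ge i_0$ and $q\le j$. The space $M_j$ is the cokernel of the map
\begin{equation}\label{bigmatrix}
\bigoplus_\nu V_{q_\nu j}\ \oplus\ \bigoplus_\mu\ \bigoplus_{p_\mu\le p<q\le j}V_{p_\mu p}\ot R_{pq}\ot V_{qj}
\longrightarrow\bigoplus_\mu V_{p_\mu j}
\end{equation}
with components $v\mapsto(z_{\mu\nu}\ot v)_\mu$ and $1\ot\rho_{pq}\ot1$. In the standard bases its matrix has entries
in $S$. Let $T$ be the cokernel of this matrix over $S$. Then $\dim M_j$ is the rank of $T$. The localization of $S$
at the origin is a regular local ring with residue field $F$, and over it $T$ has a finite free resolution. So
\begin{equation}\label{torsum}
\dim M_j=\sum_a(-1)^a\dim_F\Tor^S_a(T,F).
\end{equation}

Let $J=\{j_0,\dots,j-1\}$ and put
$$\Lambda=\bigoplus_{e\in J}\Z^{m_e},\qquad \Gamma=\prod_{e\in J}\Z/m_e .$$
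Denote the standard basis of $\Lambda$ by $\epsilon_{e,a}$, where $e\in J$ and $a\in\Z/m_e$. The group $\Gamma$
acts on $\Lambda$ by translating the second index. Using \eqref{divis}, identify the standard basis of $V_e$, for
$e\in J$, with the product of $\Z/m_e$ and some finite set. In the same way identify the standard basis of
$R_{pq}$ with the product of $\prod_{e\in J,\,p\le e<q}\Z/m_e$ and some finite set. The group $\Gamma$ permutes these
bases by translations. Give a basis vector with coordinates $a_e\in\Z/m_e$ the degree
$\sum_e\epsilon_{e,a_e}\in\Lambda$. For $e\notin J$ let $V_e$ have degree $0$ and the trivial action.
Extend the grading and the action to tensor products.

The variables of $S$ are the coefficients $c_{u,f}$ of the words $u\in V_{pq}$ in the elements $\rho_{pq}(f)$,
where $f$ runs through the basis of $R_{pq}$. Set
$$\deg c_{u,f}=\deg f-\deg u,\qquad g(c_{u,f})=c_{gu,gf}\quad(g\in\Gamma),$$
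and let $\Gamma$ act trivially on $F$. Then the map $f\mapsto\sum_uc_{u,f}u$ of free $S$-modules is homogeneous and
$\Gamma$-equivariant. By the choice of $j_0$, the elements $z_{\mu\nu}$ and the relations with $p<i_0$ are invariant
and have degree $0$. Hence the whole map \eqref{bigmatrix}, considered over $S$, is homogeneous and equivariant.
So $T$ is a $\Lambda$-graded $S$-module with a compatible action of $\Gamma$.

For $s\in\Z$ let $\Lambda_s\subset\Lambda$ be the set of vectors whose coordinates in each block $\Z^{m_e}$ add up to
$s$. The variables of $S$ have degrees in $\Lambda_0$. Each word in $V_{p_\mu j}$ contains exactly one letter from
each $V_e$ with $e\in J$, so $T$ lives in degrees from $\Lambda_1$. Compute $\Tor^S_a(T,F)$ by the Koszul complex on
the variables. We see that it is a finite-dimensional space graded by $\Lambda_1$, and that $g\in\Gamma$ maps its
component of degree $\lambda$ isomorphically onto its component of degree $g\lambda$.

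Finally, $\Gamma$ acts freely on $\Lambda_1$. Indeed, if a vector in $\Z^{m}$ is fixed by a cyclic shift of order $h$,
then the sum of its coordinates is divisible by $h$. Therefore every term in \eqref{torsum} is divisible by
$|\Gamma|=m_{j_0}\cdots m_{j-1}$.
\end{proof}

Comparing the two propositions gives the main theorem.

\begin{thm}\label{mainthm}
Let $A$ be a generic $\Z$-algebra of type $(n_i,r_{ij})$. Assume that there are positive integers $b_i$ and $m_i$
satisfying \eqref{kraft} and \eqref{divis}, such that the ratios
$$\frac{b_0b_1\cdots b_j}{m_0m_1\cdots m_j},\qquad j\ge0,$$
are bounded. Then $A$ is right coherent and the category $\cohproj A$ is hereditary.
\end{thm}

\begin{proof}
Let $M$ be finitely presented and let $(w_j)$ be the weight from Proposition \ref{weightprop}. The right-hand side of
\eqref{weightineq} is bounded independently of $l$, and $\chi_j(M)\ge0$ for $j\gg0$ by Lemma \ref{chilem}(ii).
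Hence the series $\sum_jw_j\chi_j(M)$ converges. In particular,
$$\frac{\chi_j(M)}{b_0\cdots b_{j-1}}\to0\quad\text{as }j\to\infty .$$
Take $j_0\ge0$ as in Proposition \ref{divprop}. By the boundedness assumption,
$$\frac{\chi_j(M)}{m_{j_0}\cdots m_{j-1}}\to0\quad\text{as }j\to\infty .$$
For $j\ge j_0+d$ this quotient is an integer, since by Proposition \ref{divprop} and \eqref{divis} each of the
numbers $\dim M_j$, $n_{j-1}\dim M_{j-1}$ and $r_{ij}\dim M_i$ is divisible by $m_{j_0}\cdots m_{j-1}$.
So $\chi_j(M)=0$ for $j\gg0$. It remains to apply Lemma \ref{chilem}(iii) and Proposition \ref{structprop}(iii).
\end{proof}

\begin{cor}\label{densitycor}
Let $n\ge4$ and $d\ge2$, and let $r$ be a divisor of $n^d$ with $r\le(\lfloor n/2\rfloor-1)^d$.
Put $Q(t)=1-nt+rt^d$. Then a generic $\Z$-algebra $A$ of constant type $(n,r,d)$ is left and right coherent.
The category $\cohproj A$ is hereditary, and
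$$K_0(\cohproj A)\simeq\Z[t,t^{-1}]/(Q).$$
The Hilbert series of $P_0$ is $1/Q(t)$. The Hilbert series of any coherent module is $p(t)/Q(t)$ for some
$p\in\Z[t,t^{-1}]$.
\end{cor}

\begin{proof}
We construct $d$-periodic sequences $m_i$ and $b_i$ as in Theorem \ref{mainthm}. If $r=1$, take $m_i=b_i=1$.

Let $r>1$. Since $r\mid n^d$, we can write $r=m_1\cdots m_d$ with $m_i\mid n$. The periodic extension of this sequence
satisfies \eqref{divis}. Put $b=\lceil r^{1/d}\rceil$. Then $b\ge2$, $n\ge2b+2$ and $(b-1)^d<r\le b^d$.
Choose $b_1,\dots,b_d\in\{b-1,b\}$ whose product $B$ is as large as possible subject to $B\le r$.
Then $r/B\le b/(b-1)$, so
$$\frac{r}{b_{i+1}\cdots b_{i+d-1}}=\frac{rb_i}{B}\le\frac{b^2}{b-1}\le b+2\le n-b_i .$$
This is \eqref{kraft}. The ratios in Theorem \ref{mainthm} are bounded because $B\le r$. So $A$ is right coherent.

After reversing the indices, the opposite of $A$ is generic of the same type. Hence $A$ is left coherent as well.
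The other assertions follow from Proposition \ref{structprop} and the identity
$Q(t)\sum_j(\dim M_j)t^j=\sum_j\chi_j(M)t^j$.
\end{proof}

\begin{rems}
1. Let $k=\mathbb R$ or $\mathbb C$, and let the coefficients be independent random variables whose laws have no atoms.
There are only countably many polynomials over $\mathbb Q$ in these variables, and each nonzero one vanishes with
probability zero. So the resulting $\Z$-algebra is almost surely generic.

2. Corollary \ref{densitycor} can be restated for graded rings. Let $K=k_0(c^{(i)}_{u,s})$ be a field of rational
functions, where $i\in\Z$, $1\le s\le r$, and $u$ runs through the words of length $d$ in $x_1,\dots,x_n$.
Let $\sigma$ be the automorphism of $K$ that increases $i$ by $1$. Consider the graded ring generated by $K$ and the $x_a$,
with relations $x_ac=\sigma(c)x_a$ for $c\in K$ and $\sum_uc^{(0)}_{u,s}u=0$. Twisting the action of $K$ on $M_i$ by
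$\sigma^{-i}$ identifies its graded modules with modules over the generic $\Z$-algebra of type $(n,r,d)$ over $K$.
So this ring is graded coherent.
\end{rems}

\section{Graded algebras and further examples}

If the constant sequence $w_j=1$ is a weight, then no divisibility is needed. The sums in \eqref{weightineq} are then
bounded sums of integers which are eventually nonnegative, so $A$ is right coherent by Lemma \ref{chilem}.
This applies to graded algebras. As in \cite{ATV}, we view a relation $f\in V^{\ot d}$ as a multilinear form on $(V^*)^d$.

\begin{thm}\label{gradedthm}
Let $A=T(V)/(f_1,\dots,f_r)$, where $\dim V=n$, $r\ge1$, and $f_s\in V^{\ot d_s}$ with $d_s\ge2$. Then $A$ is left and
right graded coherent, and $\cohproj A$ is hereditary, in each of the following cases.

\noindent
(i) One has $r<n$, and the coefficients of the $f_s$ are algebraically independent over $k_0$.

\noindent
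(ii) All the $d_s$ are equal to $d$, and over some extension of $k$ the $f_s$ have a common zero
$(p_1,\dots,p_d)\in(V^*)^d$ at which the $r$ linear forms $f_s(\cdot,p_2,\dots,p_d)$ are linearly independent, and so are
the $r$ linear forms $f_s(p_1,\dots,p_{d-1},\cdot)$.

\noindent
For $r<n$, condition (ii) defines a nonempty Zariski open subset of $(V^{\ot d})^r$.
\end{thm}

\begin{proof}
Both conditions are left-right symmetric. So it is enough to show that $w_j=1$ is a weight.

(i) Let $x_1,\dots,x_{n-1},y$ be the basis of $V$. Inequality \eqref{kraft} holds with $b_i=1$, and $A$ degenerates to the
standard monomials $x_sy^{d_s-1}$. Apply Proposition \ref{weightprop}.

(ii) Let $W\subset(V^*)^d$ be the locally closed subscheme of common zeros that satisfy both independence conditions.
Let $\pi,\pi':W\to U=(V^*)^{d-1}$ forget the first and the last vector, respectively. Each of these maps exhibits $W$ as a
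nonempty open subscheme of a vector bundle over an open subset of $U$. Hence $W$ is integral, and $\pi$ and $\pi'$ are dominant.

Let $\Omega\supset k$ be an algebraically closed field of infinite transcendence degree over $k$. Call an $\Omega$-point of
$W$ or $U$ generic if it lies over the generic point. Both $\pi$ and $\pi'$ map the set of generic points of $W$ onto the set of
generic points of $U$. Starting with one generic point of $W$ and extending it in both directions, we obtain a sequence
$(p_i)_{i\in\Z}$ in $V^*\ot\Omega$ such that $(p_i,\dots,p_{i+d-1})\in W(\Omega)$ for all $i$.

Put $N_i=\Omega$ for all $i$, and let $v\in V$ act as the map $p_i(v):N_{i+1}\to N_i$. This is a left module over
$A\ot\Omega$. The map $\gamma_i$ sends $f_s$ to $f_s(\cdot,p_{i+1},\dots,p_{i+d-1})$, so it is injective.
By Proposition \ref{testprop}, $w_j=1$ is a weight for $A\ot\Omega$. Both sides of \eqref{weightineq} are unchanged by
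extension of scalars, so it is also a weight for $A$.

For the last assertion, consider the scheme of all pairs $(f,p)$ as in (ii). Its projection to $(V^{\ot d})^r$ is smooth
by the Jacobian criterion, so it has an open image. This image contains the relations $f_s=x_sy^{d-1}-y^{d-1}x_s$, as one sees
by taking every $p_i$ to be the element of the dual basis corresponding to $y$.
\end{proof}

Every group has the trivial representation. The next proposition shows that if we force our algebras to have an
analogue of it, then the dividing line $r<n$ reappears.

\begin{prop}\label{noncohprop}
Let $(n,r,d)$ be as in Corollary \ref{densitycor}, with $r\ge n$. Fix a standard basis vector $y_i\in V_i$ for each $i$.
Let $A$ be a $\Z$-algebra of this type in which the coefficients of the words $y_i\cdots y_{i+d-1}$ are zero and all the other
coefficients are algebraically independent over $k_0$. Then $A$ has the same Hilbert function as a generic $\Z$-algebra of
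this type, but it is not right coherent.
\end{prop}

\begin{proof}
Take the $b_i$ from the proof of Corollary \ref{densitycor}, and choose $Y_i$ containing $y_i$. The word
$y_i\cdots y_{i+d-1}$ is not a standard monomial, so $A$ still degenerates to standard monomials. Hence $A$ has a weight,
and Proposition \ref{structprop}(i) determines its Hilbert function.

Let $M_j=k$ for $j\ge0$ and $M_j=0$ for $j<0$. For $j\ge0$ let $y_j$ act by $1$ and the other basis vectors of $V_j$ by $0$.
This defines an $A$-module of the form $P_0/E$. For $j\ge d$ the kernel of $\beta_j$ has dimension $n-1$. The map $\alpha_j$
into this kernel is given by an $(n-1)\times r$ matrix with algebraically independent entries, so it is surjective.
Thus $H_1(M)_j=0$ for $j\ge d$. The exact sequence $H_1(M)\to H_0(E)\to H_0(P_0)$ shows that $M$ is finitely presented.
But $\chi_j(M)=1-n+r>0$ for all $j\ge d$. By Proposition \ref{structprop}(ii), $A$ cannot be right coherent.
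\end{proof}

\begin{exs}
1. A single quadratic relation of rank at least $2$ satisfies condition (ii) of Theorem \ref{gradedthm}. So we recover the
main case of Piontkovski's theorem \cite{Pi2} that algebras with one quadratic relation are coherent.

\noindent
2. Let $m$ divide $n$, and let $c_2,\dots,c_d\ge0$ be integers with $\sum c_e<n/m$. The generic $\Z$-algebra with $n_i=n$ and
$r_{i,i+e}=c_em^e$ is coherent, by Theorem \ref{mainthm} with $b_i=m_i=m$. This includes the quadratic type
$(2m,m^2,2)$, which lies exactly on the Golod--Shafarevich boundary $r=n^2/4$.

\noindent
3. In the situation of Corollary \ref{densitycor}, suppose that $r\ge n$ and that $Q$ is irreducible over $\mathbb Q$.
One can take $n=r=8$ and $d=2$. We claim that $\cohproj A$ has no nonzero Noetherian objects, just like the categories of
holomorphic bundles on noncommutative tori which motivated \cite{Po1}.

The series $1/Q(t)$ has nonnegative coefficients, so its radius of convergence $t_0$ is a root of $Q$. Since $r\ge n$, we have
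$t_0<1$. For a coherent module $M$ with Hilbert series $p/Q$ set $\rk M=p(t_0)$. This number is the limit, as $t$ increases to
$t_0$, of the ratio of the Hilbert series of $M$ and $P_0$. Hence it is nonnegative. It is additive in exact sequences, and by
the irreducibility of $Q$ it vanishes exactly on the finite-dimensional modules. A simple object of $\cohproj A$ would be a
quotient of $P_j$ for all large $j$. Its rank would then be at most $t_0^j$ for all large $j$, which is impossible.
So there are no simple objects, and hence no nonzero Noetherian ones.
\end{exs}

\end{document}
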